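\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Toric spaces over wedges]{Small covers and quasitoric manifolds over wedges of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Park classified the small covers over a wedged polygon by families of data, one datum for each new vertex, which have to be compatible in pairs. We extend this classification to the wedges of every polytopal sphere of dimension $n-1$, and to quasitoric manifolds. For small covers it suffices that any $2^{n-1}$ of the data be compatible, and this number is optimal for every $n$. For quasitoric manifolds over wedged polygons the optimal number is six, and in general it is less than $4^n$. We also prove that every small cover over a wedged polygon is the real locus of a quasitoric manifold.
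\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A \emph{small cover} is a closed $n$-manifold with a locally standard $\Z_2^n$-action over a simple polytope. A \emph{quasitoric manifold} is its $2n$-dimensional counterpart for the torus $T^n$. Davis and Januszkiewicz \cite{DJ} encoded both by characteristic maps, with coefficients in $\Z_2$ and $\Z$ respectively, over the simplicial sphere $K$ dual to the polytope. Classifying these manifolds up to \emph{D-J equivalence} means listing the characteristic maps up to a change of basis.

Iterated simplicial wedges produce from $K$ an infinite family of spheres $K(J)$ of unbounded dimension \cite{BBCG}. The wedges of a cross-polytope are dual to products of simplices, and toric spaces over them were studied in \cite{Dob,Choi,CMS}. For general $K$, Choi and Park \cite{CP1,CP2} described the characteristic maps over $K(J)$ by \emph{puzzles}, and Choi and Vall\'ee \cite{CV} turned the mod $2$ case into an algorithm. A puzzle is determined by one node and its neighbors. However, to see that given neighbors do extend to a puzzle, one has to examine the squares of a graph with $j_1\cdots j_m$ nodes.

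For the $m$-gon $P_m$ more is known. The toric manifolds over $P_m(J)$ are classified in \cite{CP3}. The main theorem of Choi and Park in \cite{CP4}, which is the starting point of this paper, says that a small cover over $P_m(J)$ amounts to a small cover over $P_m$ and one \emph{e-set} for each new vertex, subject only to the condition that \emph{any two} e-sets be related. It is natural to ask what replaces this statement for other spheres, and for quasitoric manifolds.

We answer this question as follows. For $R=\Z_2$ or $\Z$, we define e-pairs, which generalize e-sets. Let $h_R(n)$ be the least number $h$ such that, for every $K$ of dimension $n-1\geq1$, a family of e-pairs gives a characteristic map over $K(J)$ as soon as any $h$ of its members do. It is not clear from the definition that such a number exists. The theorem of \cite{CP4} gives $h_{\Z_2}(2)\le2$. We prove (Theorems~\ref{thm:small}, \ref{thm:general} and \ref{thm:six}) that
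\[
h_{\Z_2}(n)=2^{n-1},\qquad h_\Z(2)=6,\qquad h_\Z(n)\le 4^n-1 .
\]
The first equality extends the classification of \cite{CP4} to all polytopes with the optimal bound. The second classifies the quasitoric manifolds over all wedged polygons, again with the optimal bound. For $n\ge3$ we give lower bounds for $h_\Z(n)$, but we do not determine its value.

The two classifications are linked by L\"u's \emph{lifting problem} (see \cite{CP1}), which asks whether every small cover is the real locus of a quasitoric manifold. Choi and Jang \cite{CJ} recently showed that it is not so in general. Positive answers are known for many $3$-spheres \cite{CGJL}, and in Picard number at most four \cite{CJV}, which covers $P_m(J)$ for $m\le6$. We obtain a positive answer for all $m$ and $J$ (Theorem~\ref{thm:lift}).

Section~\ref{sec:back} recalls the standard form of a characteristic map and introduces e-pairs. Section~\ref{sec:min} analyzes minimal unrelated families and constructs large ones. Small covers are classified in Section~\ref{sec:small} and quasitoric manifolds in Section~\ref{sec:quasi}. Section~\ref{sec:lift} treats the lifting problem, and Section~\ref{sec:summary} collects the results together with examples.

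\section{Backgrounds}\label{sec:back}
Throughout, $R$ is $\Z$ or $\Z_2$, and $K$ is the boundary complex of a simplicial $n$-polytope, $n\ge2$, with vertex set $[m]$. A \emph{characteristic map} is a map $\lambda\colon[m]\to R^n$ sending each facet to a basis. Its \emph{D-J class} is its orbit under $GL(n,R)$. By \cite{DJ}, the D-J classes for $R=\Z_2$ correspond to small covers. Those for $R=\Z$ correspond to quasitoric manifolds with a choice of sign for each characteristic vector, and we regard these signs as part of the manifold.

\subsection{Good matrices}
We call a square matrix $A$ \emph{good} if all its principal minors are $\pm1$. We write $A_Y$ for the principal submatrix on a set $Y$, and $\delta_y$ for the $y$th unit vector. The digraph of $A$ has an arc $x\to y$ whenever $x\neq y$ and $A_{xy}\ne0$. The following facts are familiar from the case of products of simplices \cite{Dob,MP,Choi,CMS}.

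\begin{lemma}\label{lem:good}
A matrix with diagonal entries $\pm1$ and acyclic digraph is good. If $A$ is good, then $A_{xy}A_{yx}\in\{0,2A_{xx}A_{yy}\}$ for $x\neq y$. If moreover $R=\Z_2$, or all off-diagonal entries of $A$ are even, then its digraph is acyclic.
\end{lemma}
\begin{proof}
The first two claims are immediate. A shortest directed cycle has no chord, so the minor on it is $\pm1\pm w$, where $w$ is the product of the entries along the cycle. This is not $\pm1$ when $R=\Z_2$ and $w=1$, or when $w$ is a nonzero multiple of $4$.
\end{proof}

\subsection{Wedges and e-pairs}
Let $J=(j_1,\dots,j_m)\in\Z_+^m$. The vertices of $K(J)$ are those of $K$ together with a set $X$ of new vertices, consisting of $j_v-1$ copies of each $v\in[m]$. Write $p_x\in[m]$ for the vertex of which $x\in X$ is a copy. The facets of $K(J)$ are the sets
\[
F(\sigma,Y)=\sigma\cup p(Y)\cup(X\setminus Y),
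\]
where $\sigma$ is a facet of $K$ and $Y\subset X$ is such that the $p_y$, $y\in Y$, are distinct and lie outside $\sigma$. This complex is again polytopal \cite{CP1}.

Fix a characteristic map $\lambda$ over $K$. For a function $g\colon[m]\to R$ and a facet $\sigma$, let $g^\sigma$ be the linear form on $R^n$ with $g^\sigma(\lambda(v))=g(v)$ for $v\in\sigma$. We consider pairs $(p,g)$, where $p\in[m]$ and $g$ is taken modulo the rows of $\lambda$. To a family of pairs $(p_x,g_x)$ with distinct vertices $p_x$ we attach the matrices
\begin{equation}\label{eq:A}
A^\sigma_{xy}=\delta_{xy}+g_x(p_y)-g_x^\sigma(\lambda(p_y)).
\end{equation}
They do not depend on the representatives $g_x$. If $p_y\in\sigma$, the $y$th column of $A^\sigma$ is $\delta_y$.

\begin{definition}
A family of pairs is \emph{$\lambda$-related} if $A^\sigma$ is good for every facet $\sigma$ and every subfamily with distinct vertices. An \emph{e-pair} is a pair which is $\lambda$-related by itself. That is, $g^\sigma(\lambda(p))-g(p)\in\{0,2\}$ for all $\sigma$.
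\end{definition}

From now on we fix a representative $\lambda$ of each D-J class over $K$. The next statement is a reformulation of the standard form of \cite{CP2}; see also \cite{CV}.

\begin{proposition}\label{prop:standard}
The D-J classes over $K(J)$ correspond bijectively to the pairs $(\lambda,\cE)$, where $\cE=(p_x,g_x)_{x\in X}$ is a $\lambda$-related family.
\end{proposition}
\begin{proof}
Since $X$ is a face, row operations bring any characteristic matrix to the form
\begin{equation}\label{eq:standard}
\Lambda=\begin{pmatrix}\lambda&0\\ e&I\end{pmatrix},
\end{equation}
whose column blocks are indexed by $[m]$ and $X$. Write the $x$th row of $e$ as $g_x+\delta_{p_x}$. The remaining freedom is to change $\lambda$ by $GL(n,R)$ and to add rows of $\lambda$ to the $g_x$. The minor at $F(\sigma,\varnothing)$ is $\pm\det\lambda|_\sigma$, so $\lambda$ must be characteristic. Subtracting $g_x^\sigma\circ\lambda$ from the $x$th row for each $x\in Y$ shows that the minor at $F(\sigma,Y)$ is $\pm\det A^\sigma_Y$. Indices with $p_y\in\sigma$ give unit columns and impose no further condition.
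\end{proof}

A family is \emph{minimal unrelated} if it is not $\lambda$-related but all its proper subfamilies are. The number $h_R(n)$ of the introduction is the supremum of the sizes of minimal unrelated families, over all $K$ of dimension $n-1$ and all $\lambda$.

\subsection{Polygons}\label{sub:polygon}
Let $K=P_m$, with edges $\sigma_i=\{i,i+1\}$ and indices modulo $m$. The form $g^{\sigma_v}-g^{\sigma_{v-1}}$ vanishes on $\lambda(v)$, so it equals $t(v)\det(\lambda(v),\,\cdot\,)$ for a unique $t(v)\in R$. The map $g\mapsto t$ identifies the functions modulo the rows of $\lambda$ with the solutions of $\sum_v t(v)\lambda(v)=0$. Formula \eqref{eq:A} becomes
\begin{equation}\label{eq:Apoly}
A^{\sigma_i}_{xy}=\delta_{xy}-\sum_{v=p_y+1}^{i}t_x(v)\det(\lambda(v),\lambda(p_y)),
\end{equation}
where the sum runs around the polygon and is empty for $i=p_y$.

For $R=\Z_2$ it follows that $(p,t)$ is an e-pair exactly when $t$ is the indicator function of a subset $S\subset\lambda^{-1}(\lambda(p))$ of even cardinality. These are the e-sets of \cite{CP4}.

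\section{Minimal unrelated families}\label{sec:min}
\subsection{Structure}
We first exchange every new vertex of a minimal unrelated family with its original. This moves the whole defect into the rows over $K$. We then look at a ridge across which the defect appears.

\begin{lemma}\label{lem:data}
Let $X$ index a minimal unrelated family. There exist primitive vectors $\mu_x\in R^n$, a surjective linear form $u$ on $R^n$, elements $c_x\in R$, an element $N\in R\setminus\{\pm1\}$, a good $X\times X$ matrix $A$ with $A_{xx}=1$, and linear forms $V_{xz}$ on $R^n$ for $x\ne z$, with the following properties. Put $D_x=u(\mu_x)$, and regard $D$ as a row and $c$ as a column.
\begin{enumerate}
\item[(A)] For every nonempty $Y\subset X$, we have $\phi(Y):=D_YA_Y^{-1}c_Y=N\pm1$. In particular $\phi_x:=D_xc_x=N\pm1$.
\item[(B)] We have $V_{xz}(\mu_z)=A_{xz}$ and $V_{xz}(\mu_x)\in\{0,2\}$. For each $z$, the matrix $G^z=(A_{xy}-V_{xz}(\mu_y))_{x,y\ne z}$ is good.
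\end{enumerate}
\end{lemma}
\begin{proof}
By minimality the $p_x$ are distinct. Form the corresponding wedge and the matrix \eqref{eq:standard}. There is a facet at which its minor is not $\pm1$, and every such facet has the form $F(\sigma,X)$ with $\sigma\cap p(X)=\varnothing$.

Exchanging $x$ with $p_x$ for all $x$ is an automorphism of the wedge which carries $F(\sigma,X)$ to $F(\sigma,\varnothing)$. After this exchange of columns, the minor is therefore $\pm1$ at every facet except at some $F(\sigma,\varnothing)$ with $\sigma\cap p(X)=\varnothing$. In particular it is $\pm1$ at $\sigma\cup X$ whenever $\sigma$ meets $p(X)$. So row operations bring the new matrix to the form \eqref{eq:standard}, with a map $\mu\colon[m]\to R^n$ in place of $\lambda$ and with new functions, again denoted by $g_x$.

Call a facet $\tau$ of $K$ \emph{regular} if $\mu(\tau)$ is a basis. Every facet meeting $p(X)$ is regular, so $\mu_x:=\mu(p_x)$ is primitive. For regular $\tau$, the matrix $A^\tau$ is defined by \eqref{eq:A} with $\mu$ in place of $\lambda$, and it is good by the computation in Proposition~\ref{prop:standard}.

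Not every facet is regular. Hence some ridge $\omega$ lies in a regular facet $\tau=\omega\cup\{i\}$ and in a non-regular facet $\sigma=\omega\cup\{j\}$. Let $u$ vanish on $\mu(\omega)$ and take the value $1$ on $\mu(i)$. Put
\[
N=u(\mu(j)),\qquad A=A^\tau,\qquad c_x=g_x(j)-g_x^\tau(\mu(j)).
\]
Then $N\ne\pm1$ and $\sigma\cap p(X)=\varnothing$. Subtract $g_x^\tau\circ\mu$ from the $x$th row for each $x$, and expand along the columns in $\omega$. This shows that the minor at $F(\sigma,Y)$ is, up to sign,
\[
\det\begin{pmatrix}N&D_Y\\ c_Y&A_Y\end{pmatrix}=(N-\phi(Y))\det A_Y .
\]
This minor is $\pm1$ for $Y\neq\varnothing$, which gives $\phi(Y)=N\pm1$.

Choose a facet $\tau_z$ containing $p_z$ and put $V_{xz}=g_x^{\tau_z}-g_x^\tau$. Then $A_{xy}-V_{xz}(\mu_y)=A^{\tau_z}_{xy}$, and $A^{\tau_z}$ is good with $z$th column $\delta_z$. Finally, for each $x$, multiply $c_x$, the forms $V_{xz}$ and the $x$th row of $A$ by the sign $A_{xx}$. This preserves $\phi$ and gives $A_{xx}=1$. Now $1-V_{xz}(\mu_x)=\pm1$, and (B) follows.
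\end{proof}

The \emph{color} of $x\in X$ is $\mu_x$ modulo $2$. There are $2^n-1$ possible colors.

\begin{lemma}\label{lem:color}
If $x\ne y$ have the same color, then $A_{xy}$ is even, and so is $G^z_{xy}$ for $z\neq x,y$.
\end{lemma}
\begin{proof}
For every $z\neq x$ we have $V_{xz}(\mu_y)\equiv V_{xz}(\mu_x)\equiv0\pmod 2$. Moreover $A_{xy}=V_{xy}(\mu_y)$.
\end{proof}

\subsection{Construction}
Consider square matrices with index set $Z$, where each index $z$ carries a \emph{letter} $\kappa(z)\in[n]$. A \emph{move} adds a constant to those entries of one row which lie in the columns with one given letter. To \emph{clear} $z$ is to apply a possibly empty sequence of moves, each producing a good matrix, after which the $z$th column is $\delta_z$. A matrix is \emph{clearable} if each of its indices can be cleared, starting from that matrix.

\begin{lemma}\label{lem:realize}
Let $A$ be a clearable $Z\times Z$ matrix whose proper principal minors are $\pm1$ and whose determinant is not. Then $h_R(n)\ge|Z|$.
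\end{lemma}
\begin{proof}
For $w=(w_1,\dots,w_n)$ with $w_i\in R^Z$, let $A(w)$ be obtained from $A$ by subtracting $w_{\kappa(y)}$ from the $y$th column for every $y$. A move changes only one $w_i$.

We build a polytopal sphere $K$ whose vertices are labeled by $[n]$, with each facet containing every label once, and a function $g$ from its vertices to $R^Z$. The \emph{state} of a facet is $(g(v_1),\dots,g(v_n))$, where $v_i$ is its vertex with label $i$. Start with the boundary of the cross-polytope and $g=0$. Suppose that a facet has state $w$, and that $w'$ differs from $w$ in at most one place. Take the connected sum with another cross-polytope along this facet, matching the labels, and give the new vertex with label $i$ the value $w_i'$. A connected sum of polytopal spheres along facets is polytopal. Each new facet has state $w$ or $w'$, and both states occur because $n\ge2$.

In this way we obtain $K$ whose states are $0$ and the states visited while clearing the indices. For each $z$, choose a vertex $p_z$ with label $\kappa(z)$ in a facet whose state $w$ is such that $A(w)$ has $z$th column $\delta_z$. Further sums with $w'=w$ allow us to take the $p_z$ distinct. Then $\delta_z+g(p_z)$ is the $z$th column of $A$.

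Let $\lambda$ send the vertices with label $i$ to the $i$th basis vector, and let $g_x$, $x\in Z$, be the components of $g$. By \eqref{eq:A}, a facet $\sigma$ with state $w$ has $A^\sigma=A(w)$. Each of these matrices is good or equal to $A$, and $A$ occurs. So the family $(p_x,g_x)$ is minimal unrelated.
\end{proof}

A \emph{path} is a matrix with ones on the diagonal, nonzero entries immediately above it, and zeros elsewhere. Its \emph{weight} is the product of the superdiagonal entries. We write paths as words in their letters, and juxtaposition joins two paths by the entry $1$. We shall use the following observation.
\begin{itemize}
\item[($*$)] Suppose that $A$ is good, no arc enters a set $I$ of indices from outside, and $A_I$ is clearable. Then every $z\in I$ can be cleared in $A$.
\end{itemize}
Indeed, moves in the rows of $I$ keep the matrix block triangular and do not change the other diagonal block.

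\begin{lemma}\label{lem:paths}
Let $Q$, $Q'$ and $M$ be clearable paths in letters smaller than $r$. Then $rQ$ and $QrQ'$ are clearable. If $R=\Z$ and $M$ has even length and weight $2$, then $QrMrQ'$ is clearable.
\end{lemma}
\begin{proof}
In $rQ$ the first column is a unit vector, and it is unaffected by moves with letters smaller than $r$. So we may clear $z$ inside $Q$ and finish with one move in the first row.

In the other two paths, the indices of $Q$ can be cleared by ($*$). Subtract $1$ from the last row of $Q$ in the columns with letter $r$. The digraph remains acyclic, and no arc now enters the block $rQ'$ of $QrQ'$, or the block $rM$ of $QrMrQ'$. Thus ($*$) applies to these blocks.

For the block $rQ'$ of $QrMrQ'$, make the same move in the last row of $M$ instead. Then no arc enters $rQ'$. The only directed cycle runs through $rM$, and it has odd length and product $-2$. So the principal minors are $1$ and $1-2$, and ($*$) applies again.
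\end{proof}

\begin{proposition}\label{prop:lower}
For $n\geq2$ we have $h_{\Z_2}(n)\ge2^{n-1}$ and
\[
h_\Z(n)\ge\max\{2^{n+1}-2,\ (n-1)2^{n-1}+1\}.
\]
\end{proposition}
\begin{proof}
Let $\Gamma_1$ be the one-letter word $1$. Over $\Z$, let $M_1=\Theta_1$ be the word $11$ with superdiagonal entry $2$. It is clearable: subtract $2$ from its first row. Define
\[
\Gamma_r=\Gamma_{r-1}\,r\,\Gamma_{r-1},\qquad
M_r=\Gamma_{r-1}\,r\,M_{r-1}\,r\,\Gamma_{r-1},\qquad
\Theta_r=\Theta_{r-1}\,r\,M_{r-1}\,r\,\Theta_{r-1}.
\]
These paths have lengths $2^r-1$, $2^{r+1}-2$ and $r2^r$, and $M_r$ has weight $2$. All are clearable by Lemma~\ref{lem:paths}.

If a nonzero entry is put in the lower left corner of a path, the digraph becomes a single cycle and the proper principal minors remain $1$. Do this for $n\Gamma_{n-1}$ over $\Z_2$ with the entry $1$, and for $n\Theta_{n-1}$ over $\Z$ with the entry $2$. Neither determinant is $\pm1$. In both cases one move with the letter $n$ removes the corner entry, so the matrix is clearable.

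Finally put the entry $1$ in the corner of $nM_{n-1}nM_{n-1}$. The determinant is $1-4=-3$. Subtract $1$ from the last row of either block $nM_{n-1}$ in the columns with letter $n$. This closes that block into an odd cycle with product $-2$, which is the only cycle, and no arc enters the other block. By ($*$) the matrix is clearable. Now apply Lemma~\ref{lem:realize} to these three matrices.
\end{proof}

\section{Classification of small covers over $K(J)$}\label{sec:small}
\begin{lemma}\label{lem:even}
In Lemma~\ref{lem:data}, if $R=\Z_2$ or $N$ is even, then $|X|\le2^{n-1}$.
\end{lemma}
\begin{proof}
By (A), every $\phi(Y)$ is odd. So every $D_x$ is odd, and all colors lie in the affine hyperplane $u=1$ of $\Z_2^n$. If $x\neq y$ had the same color, Lemma~\ref{lem:color} would give $\phi(\{x,y\})\equiv\phi_x+\phi_y\equiv0\pmod2$. Hence the colors are distinct.
\end{proof}

\begin{theorem}\label{thm:small}
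Let $K$ be a polytopal sphere of dimension $n-1\ge1$. The small covers over $K(J)$ up to D-J equivalence correspond bijectively to the pairs $(\lambda,\cE)$, where $\lambda$ is a mod $2$ D-J class over $K$ and $\cE=(p_x,g_x)_{x\in X}$ is a family of e-pairs, any $2^{n-1}$ or fewer of which are $\lambda$-related. For no $n$ can $2^{n-1}$ be replaced by a smaller number.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:even} and Proposition~\ref{prop:lower} give $h_{\Z_2}(n)=2^{n-1}$. Now apply Proposition~\ref{prop:standard}.
\end{proof}

By Lemma~\ref{lem:good}, the condition on $\cE$ says that no digraph of a matrix $A^\sigma$ has a directed cycle of length at most $2^{n-1}$.

\begin{remark}
For $n=2$ this is the main theorem of \cite{CP4}. Indeed, let $x=(p,S)$ and $y=(q,T)$ be e-sets with $p\neq q$. As in \cite{CP4}, color the arcs cut out by $S$ alternately, and let $\Omega_q(S)$ be the union of the closed arcs colored differently from the one containing $q$. By \eqref{eq:Apoly}, $A^\sigma_{xy}=1$ exactly when $\lambda(p)\ne\lambda(q)$ and $\sigma$ is an edge of $\Omega_q(S)$. Hence $x$ and $y$ are related exactly when $\lambda(p)=\lambda(q)$, or $\Omega_q(S)$ and $\Omega_p(T)$ share no edge. If $\lambda(p)\neq\lambda(q)$, then $S\cap T=\varnothing$, so the latter condition means that the two sets are disjoint.
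\end{remark}

\section{Classification of quasitoric manifolds}\label{sec:quasi}
In this section $R=\Z$, and we bound $|X|$ for the data of Lemma~\ref{lem:data}. By Lemma~\ref{lem:even} we may assume that $N$ is odd. Changing the signs of $N$ and $c$ if necessary, we have $N\ge3$. For a given $x$, we may also negate simultaneously $\mu_x$, $c_x$, the forms $V_{xz}$, and the $x$th row and column of $A$. This preserves (A) and (B), so we assume that $D_x>0$ and $c_x>0$ for all $x$. Write
\[
\{N-1,N+1\}=\{E,O\},\qquad E\equiv0,\quad O\equiv2\pmod 4 .
\]

\subsection{Wedges of arbitrary polytopes}
\begin{lemma}\label{lem:eight}
If three elements of $X$ have the same color, then $8\mid E$. Consequently, if $8\nmid E$, then $|X|\le2^{n+1}-2$.
\end{lemma}
\begin{proof}
Put $C=cD-NA$. By (A), for nonempty $Y$,
\[
\det C_Y=\det(-NA_Y)\,\bigl(1-\phi(Y)/N\bigr)=\pm N^{|Y|-1}.
\]
Multiply the rows of $C$ by signs so that $C_{xx}=1$. If $x\neq y$ have the same color, then $c_xD_y\equiv c_xD_x\equiv0\pmod2$, so $C_{xy}$ is even by Lemma~\ref{lem:color}. Thus $C_{xy}C_{yx}$ is the unique number $\pi\in\{1+N,1-N\}$ divisible by $4$, and $|\pi|=E$. For three elements of one color we get $\pm N^2\equiv1-3\pi\pmod8$. As $N^2\equiv1\pmod 8$, this forces $8\mid\pi$.
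\end{proof}

In the lemmas which follow we assume that $8\mid E$, so that $E,O\ge6$. Split $X$ into
\[
L=\{x\mid c_x\ge3\}\quad\text{and}\quad H=\{x\mid c_x\le2\}.
\]
Note that $D_x\ge3$ for $x\in H$.

\begin{lemma}\label{lem:pair}
Let $x\ne y$.
\begin{enumerate}
\item If $x,y\in L$, then $A_{xy}=D_y/D_x$ or $A_{yx}=D_x/D_y$.
\item If $x,y\in H$, then $A_{xy}=c_x/c_y$ or $A_{yx}=c_y/c_x$. In particular, if $c_x=c_y$, then $x$ and $y$ have different colors.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s=D_xA_{xy}c_y$, $s'=D_yA_{yx}c_x$ and $\chi=\phi(\{x,y\})$. Then $\phi_x,\phi_y,\chi\in\{E,O\}$, and
\[
\chi\,(1-A_{xy}A_{yx})=\phi_x+\phi_y-s-s',\qquad ss'=\phi_x\phi_yA_{xy}A_{yx}.
\]
We claim that, after exchanging $x$ and $y$ if necessary, either $s\in\{\phi_x,\phi_y\}$, or $\phi_x=\phi_y$ and $s=\phi_x\pm2$.

If $A_{xy}A_{yx}=0$, we may assume $s'=0$, and the claim follows from $s=\phi_x+\phi_y-\chi$. Otherwise $A_{xy}A_{yx}=2$, so $s+s'=\phi_x+\phi_y+\chi$ and $ss'=2\phi_x\phi_y$. If $\chi\in\{\phi_x,\phi_y\}$, then $\{s,s'\}$ is $\{\phi_y,2\phi_x\}$ or $\{\phi_x,2\phi_y\}$, and the claim holds. If not, then $\phi_x=\phi_y=\chi\mp2$ and $(s-s')^2=(\phi_x\pm6)^2-32$. The only even integers whose square exceeds a square by $32$ are $\pm6$. So $\phi_x=12$, which is neither $E$ nor $O$. This proves the claim.

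Now $s=\phi_y$ means $A_{xy}=D_y/D_x$, and $s=\phi_x$ means $A_{xy}=c_x/c_y$. If $s\ne\phi_y$, then $|s-\phi_y|=2$ and $c_y$ divides both numbers, so $c_y\le2$. This gives (1). Likewise $s\neq\phi_x$ implies $D_x\le2$, which gives the first part of (2). If $c_x=c_y$ in (2), one of $A_{xy}$ and $A_{yx}$ is $1$, and Lemma~\ref{lem:color} applies.
\end{proof}

For distinct $x,y\in L$, write $x<y$ if $A_{xy}=D_y/D_x$. Exactly one of $x<y$ and $y<x$ holds, because $A_{xy}A_{yx}\neq1$. A cycle $x<y<z<x$ would force $D_x=D_y=D_z$ and $A_{xy}=A_{yz}=A_{zx}=1$, contrary to Lemma~\ref{lem:good} for $A$ modulo $2$. Hence $<$ is a linear order on $L$. Put
\[
\xi_x=\mu_x/D_x,\qquad \ell_{xz}=D_xV_{xz},\qquad B_{xy}=D_xA_{xy}/D_y .
\]
The points $\xi_x$ lie in the affine hyperplane $u=1$ of $\Q^n$. For $x<z$ we have
\begin{equation}\label{eq:chain}
B_{xz}=1,\qquad B_{zx}\in\{0,2\},\qquad \ell_{xz}(\xi_z)=1,\qquad \ell_{xz}(\xi_x)\in\{0,2\}.
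\end{equation}
In particular the points $\xi_x$, $x\in L$, are distinct. Moreover
\begin{equation}\label{eq:G}
B_{xy}-\ell_{xz}(\xi_y)=D_xG^z_{xy}/D_y ,
\end{equation}
so this matrix has the same digraph and the same principal minors as $G^z$.

\begin{lemma}\label{lem:onecolor}
Let $Y\subset L$ be a nonempty set of elements of one color, and let $r$ be the dimension of the affine span of $\{\xi_y\mid y\in Y\}$. Then $|Y|\le2^{r+1}-1$.
\end{lemma}
\begin{proof}
We use induction on $r$, and may assume that $|Y|\ge2$, so that $r\geq1$. Let $z=\max Y$. By Lemmas~\ref{lem:color} and \ref{lem:good}, the digraph of $G^z$ on $Y\setminus\{z\}$ is acyclic. Let $x$ be a sink. By \eqref{eq:chain} and \eqref{eq:G}, $\ell_{xz}(\xi_y)=B_{xy}$ for all $y\in Y\setminus\{x\}$.

This value is $1$ for $y>x$. It is $0$ for $y<x$, since then $B_{xy}=A_{xy}A_{yx}$ lies in $\{0,2\}$ and is divisible by $4$. By \eqref{eq:chain}, $\ell_{xz}$ is not constant on the affine span. So the elements on either side of $x$ span an affine space of dimension less than $r$, and $|Y|\le2(2^r-1)+1$.
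\end{proof}

\begin{theorem}\label{thm:general}
For every $n\ge2$,
\[
\max\{2^{n+1}-2,\ (n-1)2^{n-1}+1\}\le h_\Z(n)\le4^n-1 .
\]
In particular, the quasitoric manifolds over $K(J)$ up to D-J equivalence correspond bijectively to the pairs $(\lambda,\cE)$, where $\lambda$ is an integral D-J class over $K$ and any $4^n-1$ or fewer members of $\cE$ are $\lambda$-related.
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, Lemmas~\ref{lem:even} and \ref{lem:eight} leave the case $8\mid E$. Each color occurs at most $2^n-1$ times in $L$ by Lemma~\ref{lem:onecolor}, and at most twice in $H$ by Lemma~\ref{lem:pair}(2). Thus $|X|\le(2^n-1)(2^n+1)$.
\end{proof}

\subsection{Wedged polygons}
Now let $n=2$, and continue to assume that $8\mid E$.

\begin{lemma}\label{lem:L}
If $x<y<z$ in $L$, then $\xi_z$ is the midpoint of $\xi_x$ and $\xi_y$. Hence $|L|\le3$.
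\end{lemma}
\begin{proof}
Choose an affine coordinate on the line $u=1$ in which $\xi_z=0$, $\xi_x=a$ and $\xi_y=b$. By \eqref{eq:chain}, the numbers
\[
\varepsilon=1-\ell_{xz}(\xi_x),\qquad \varepsilon'=1-\ell_{yz}(\xi_y),\qquad \eta=B_{yx}-1
\]
are $\pm1$, and $\ell_{xz}(\xi_z)=\ell_{yz}(\xi_z)=1$. The minor of \eqref{eq:G} on $\{x,y\}$ is therefore
\[
\det\begin{pmatrix}\varepsilon&\varepsilon b/a\\ \eta+\varepsilon'a/b&\varepsilon'\end{pmatrix}=-\varepsilon\eta\,\frac ba .
\]
It equals $\pm1$ and $a\ne b$, so $b=-a$. If $L$ had four elements, the third and the fourth would have the same point $\xi$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:H}
We have $|H|\le3$.
\end{lemma}
\begin{proof}
If $c_z=1$, then $D_z$ is even, so $z$ has the unique color on which $u$ vanishes. By Lemma~\ref{lem:pair}(2) there is at most one such $z$, and there is at most one element of each color with $c=2$.

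Suppose that $|H|\geq4$. Then $z$ exists, and so do elements $x,y$ of the other two colors with $c_x=c_y=2$. Since $D_x$ and $D_y$ are odd, both are equal to $q:=O/2\ge3$. By Lemma~\ref{lem:pair}(2) and integrality, $A_{xz}=A_{yz}=2$. We may also assume that $A_{xy}=1$, so that $A_{yx}\in\{0,2\}$.

Take $u$ as the second coordinate. The primitive vectors $\mu_x$ and $\mu_y$ both have second coordinate $q$, so $\mu_x\equiv k\mu_y\pmod q$ for a unit $k$ modulo $q$. From $V_{xy}(\mu_y)=1$ and $V_{xy}(\mu_x)\in\{0,2\}$ we get $k\equiv 2$, that is,
\begin{equation}\label{eq:modq}
\mu_x\equiv2\mu_y\pmod q .
\end{equation}
Hence $A_{yx}=V_{yx}(\mu_x)$ is congruent to $0$ or $4$ modulo $q$. As $q\geq3$ is odd, $A_{yx}\neq2$, and so $A_{yx}=0$.

The form $V_{xz}$ is even on $\mu_x$ and $\mu_z$, which form a basis modulo $2$. So it is divisible by $2$, and $G^z_{xy}=1-V_{xz}(\mu_y)$ is odd. In the same way $V_{yz}=2U$ for an integral form $U$, with $U(\mu_z)=1$ and $U(\mu_y)\in\{0,1\}$. Now $G^z_{yx}=-2U(\mu_x)$, and $|G^z_{xy}G^z_{yx}|\le2$ by Lemma~\ref{lem:good}. Therefore $U(\mu_x)\in\{0,\pm1\}$.

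Since $\mu_z\equiv\mu_x+\mu_y\pmod2$, one of $U(\mu_x)$ and $U(\mu_y)$ is $0$ and the other is $\pm1$. This contradicts \eqref{eq:modq}.
\end{proof}

\begin{theorem}\label{thm:six}
The quasitoric manifolds over $P_m(J)$ up to D-J equivalence correspond bijectively to the pairs $(\lambda,\cE)$, where $\lambda$ is an integral D-J class over $P_m$ and $\cE=(p_x,g_x)_{x\in X}$ is a family of e-pairs, any six or fewer of which are $\lambda$-related. The number six cannot be replaced by five.
\end{theorem}
\begin{proof}
A minimal unrelated family has at most two members if $N$ is even, by Lemma~\ref{lem:even}. If $N$ is odd, it has at most six. This follows from Lemma~\ref{lem:eight} when $8\nmid E$, and from Lemmas~\ref{lem:L} and \ref{lem:H} when $8\mid E$. Proposition~\ref{prop:lower} gives a family with six members. So $h_\Z(2)=6$, and Proposition~\ref{prop:standard} applies.
\end{proof}

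\section{Lifting small covers over $P_m(J)$}\label{sec:lift}
The real locus of a quasitoric manifold is the small cover given by its characteristic map modulo $2$ \cite{DJ}. Over a product of simplices, a lift is obtained by keeping a matrix triangular (see \cite{CJV}). We apply the same idea to all the matrices $A^\sigma$ at once.

\begin{theorem}\label{thm:lift}
For all $m\geq3$ and all $J$, every mod $2$ characteristic map over $P_m(J)$ is the reduction of an integral one.
\end{theorem}
\begin{proof}
Reduction of invertible integer matrices modulo $2$ is surjective, so we may work with D-J classes. Let the class be given by $\lambda$ and e-sets $(p_x,S_x)$. Lift $\lambda$ to $\tilde\lambda$ with values $\binom10$, $\binom01$ and $\binom11$. The determinant of any two distinct values is $\pm1$, so $\tilde\lambda$ is characteristic.

As $|S_x|$ is even, there is a function $f_x$ from the edges of $P_m$ to $\{0,1\}\subset\Z$ which changes its value exactly at the vertices in $S_x$. Put $t_x(v)=f_x(\sigma_v)-f_x(\sigma_{v-1})$. This lifts the indicator function of $S_x$. Since $\tilde\lambda$ equals $\tilde\lambda(p_x)$ on $S_x$, we have $\sum_vt_x(v)\tilde\lambda(v)=0$, and \eqref{eq:Apoly} reads
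\[
\tilde A^{\sigma}_{xy}=\delta_{xy}-\bigl(f_x(\sigma)-f_x(\sigma_{p_y})\bigr)\det(\tilde\lambda(p_x),\tilde\lambda(p_y)).
\]
The diagonal entries are $1$ and the others lie in $\{0,\pm1\}$. So $\tilde A^\sigma$ has the same digraph as its reduction $A^\sigma$. By Lemma~\ref{lem:good} this digraph is acyclic, and $\tilde A^\sigma$ is good. By Proposition~\ref{prop:standard}, the pairs $(p_x,t_x)$ define the required lift.
\end{proof}

\section{Summary}\label{sec:summary}
A characteristic map over $K(J)$ is given by a characteristic map $\lambda$ over $K$ and an e-pair for each new vertex. The only condition is that the matrices \eqref{eq:A}, formed from e-pairs at distinct vertices, have principal minors $\pm1$ up to the following order, which is independent of $m$ and $J$.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $K=P_m$ & $\dim K=n-1$\\ \hline
small covers & $2$ (see \cite{CP4}) & $2^{n-1}$, optimal\\ \hline
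quasitoric manifolds & $6$, optimal & $4^n-1$\\ \hline
\end{tabular}
\end{center}
Over a polygon, an integral e-pair is a vertex $p$ together with $t\colon[m]\to\Z$ such that
\[
\sum_{v}t(v)\lambda(v)=0\qquad\text{and}\qquad
\sum_{v=p+1}^{i}t(v)\det(\lambda(v),\lambda(p))\in\{0,2\}\quad\text{for all }i,
\]
and the matrices are given by \eqref{eq:Apoly}. Reduction modulo $2$ maps the quasitoric manifolds over $P_m(J)$ onto the small covers over $P_m(J)$.

\begin{example}
Let $m=4$ and $\lambda=\left(\begin{smallmatrix}1&0&1&0\\0&1&0&1\end{smallmatrix}\right)$. The integral e-pairs at the vertex $1$ are $t=(a,-b,-a,b)$ with $a\in\Z$ and $b\in\{0,2\}$. They reduce to the e-sets $(1,\varnothing)$ and $(1,\{1,3\})$ according to the parity of $a$. The choice $b=2$, which is invisible modulo $2$, produces diagonal entries $-1$.
\end{example}

\begin{example}
The family showing that five is not enough in Theorem~\ref{thm:six} comes from the word $211211$ and the matrix
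\[
\begin{pmatrix}
1&1&0&0&0&0\\
0&1&2&0&0&0\\
0&0&1&1&0&0\\
0&0&0&1&1&0\\
0&0&0&0&1&2\\
1&0&0&0&0&1
\end{pmatrix}.
\]
Lemma~\ref{lem:realize} gives a polygon with six e-pairs, any five of which define a quasitoric manifold. The six together produce the determinant $-3$.
\end{example}

\begin{remark}
The value of $h_\Z(n)$ for $n\ge3$ remains open. The case $n=2$ and Lemma~\ref{lem:eight} suggest the formula $2^{n+1}-2$, but by Theorem~\ref{thm:general} it fails for every $n\ge5$. The same theorem shows that $h_\Z(n)/h_{\Z_2}(n)$ tends to infinity.
\end{remark}

\end{document}
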